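\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\ddt}{\partial_t\partial_{\bar t}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Pluricanonical norms and Brody hyperbolicity]
{Brody hyperbolicity of base spaces via pluricanonical norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Popa, Taji and Wu on entire curves in
base spaces of smooth families of minimal varieties of general type. We show
that in any smooth projective family the pluricanonical spaces of the fibers
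over an entire curve are isometric. If these fibers are of general type,
minimal or not, they are therefore birational. The proof combines one
integration by parts with the Ohsawa--Takegoshi theorem over a disk, and uses
neither a compactification of the base nor asymptotic Hodge theory.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the hyperbolicity theorems of Popa, Taji and
Wu \cite{PTW} for base spaces of families of complex varieties. By a
\emph{smooth family} we mean a smooth projective morphism $f\colon U\to V$ with
connected fibers $U_v$, where $V$ is a quasi-projective variety, possibly
singular. It has \emph{maximal variation} if a very general fiber is birational
to at most countably many others; equivalently $\mathrm{Var}(f)=\dim V$, cf.\
\cite[\S2]{Kol}. We write $\sP_h$ for the moduli functor of polarized manifolds
with semiample canonical bundle and Hilbert polynomial $h$, polarizations being
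taken up to numerical equivalence, and $P_h$ for its coarse moduli space
\cite{Vie95}.

\subsection{Families of varieties of general type}
The first statement is \cite[Thm.~1.1]{PTW}.

\begin{theorem}\label{thm:Brody}
Let $f\colon U\to V$ be a family in $\sP_h(V)$ whose fibers are of general type.
If the moduli map $V\to P_h$ is quasi-finite, then $V$ is Brody hyperbolic:
every holomorphic map $\CC\to V$ is constant.
\end{theorem}

Let $\Exc(V)$ be the Zariski closure of the union of the images of all
non-constant holomorphic maps $\CC\to V$. The second statement is
\cite[Thm.~1.2]{PTW}, without the hypothesis that the fibers be minimal.

\begin{theorem}\label{thm:Exc}
Let $f\colon U\to V$ be a smooth family with maximal variation whose fibers are
of general type. Then $\Exc(V)\neq V$. In particular, no non-constant entire
curve is Zariski dense in $V$.
\end{theorem}

We deduce both from a result that involves no assumption on the variation. Let
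$X$ be a projective manifold of dimension $n$. A form
$s\in H^0(X,\omega_X^m)$, written locally as
$a\,(dz_1\wedge\dots\wedge dz_n)^m$, defines a measure
$|s|^{2/m}=|a|^{2/m}d\lambda(z)$, where $\lambda$ is Lebesgue measure. We set
\[
N(s)=\int_X|s|^{2/m}.
\]
An \emph{isometry} between two spaces of $m$-canonical forms is a linear
isomorphism preserving $N$.

\begin{theorem}\label{thm:iso}
Let $f\colon U\to V$ be a smooth family and $\gamma\colon\CC\to V$ a holomorphic
map.
\begin{enumerate}
\item For each $m\ge2$, the spaces
$H^0\big(U_{\gamma(t)},\omega^m_{U_{\gamma(t)}}\big)$, $t\in\CC$, are all
isometric.
\item If the fibers $U_{\gamma(t)}$ are of general type, they are all
birational.
\end{enumerate}
\end{theorem}

For canonically polarized fibers, Theorem~\ref{thm:Brody} is due to Viehweg and
Zuo \cite{VZ}. In that case there are also proofs based on K\"ahler--Einstein
metrics, by To--Yeung \cite{TY} and Berndtsson--P\u aun--Wang \cite{BPW}; see
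also Schumacher \cite{Sch}. The method of \cite{VZ} was extended to minimal
fibers of general type in \cite{PTW}, and to fibers with semiample canonical
bundle by Deng \cite{Deng} and Deng--Lu--Sun--Zuo \cite{DLSZ}. The last two
papers also prove Kobayashi and Picard type refinements, which we do not
address.

\subsection{Families of varieties with a good minimal model}
In lower Kodaira dimension we need one more input, the positivity theorem of
Kawamata and Viehweg. With it, the same method gives the remaining results of
\cite{PTW}.

\begin{theorem}\label{thm:good}
Let $f\colon U\to V$ be a smooth family with maximal variation, with
$\dim V>0$, whose geometric generic fiber has a good minimal model. Then no
holomorphic map $\CC\to V$ has Zariski dense image.
\end{theorem}

\begin{corollary}\label{cor:good}
Theorem~\ref{thm:Brody} holds without the assumption that the fibers are of
general type.
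\end{corollary}

For $\dim V=2$ these are the first part of \cite[Thm.~1.4]{PTW} and
\cite[Cor.~1.5]{PTW}; the second part of that theorem is a case of
Theorem~\ref{thm:Exc}. In any dimension, the corollary is \cite[Thm.~A]{Deng},
and the theorem follows by combining \cite{Deng} with the construction in
\cite{PTW}. Thus our contribution to the hyperbolicity statements is their
proof, by way of Theorem~\ref{thm:iso}.

\subsection{Outline of the argument}
The proofs in \cite{VZ,PTW,Deng,DLSZ} produce a negatively curved metric from a
big line bundle on a compactification of $V$. Finding this line bundle requires
the positivity theory of direct images under maximal variation. Using it
requires Deligne extensions and norm estimates for degenerating Hodge
structures, and a Torelli-type statement is then needed to see that the metric
is not zero. We argue instead on large disks $\Delta\subset\CC$, of radius $R$,
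in three steps.

(1) Let $s(t)$, $t\in\Delta$, be a holomorphic family of $m$-canonical forms on
the fibers over $\gamma(t)$. Its $m$-th root is a section $e$ of the Hodge
bundle of a family of cyclic covers, and $|e|^2$ is a constant multiple of
$N(s)$. The iterates $\theta^ke$ under the Higgs field come from the original
smooth family, so they stay bounded where the covers degenerate. If
$\theta^{p+1}e=0$, integration by parts in Griffiths' curvature formula bounds
$|\theta^pe|^2$ at the center of $\Delta$ by $C R^{-2p-2}\int_\Delta|e|^2$. This
is done in \S\ref{sect:Hodge}. The cyclic covers, the comparison with
Kodaira--Spencer classes and the use of the last non-zero iterate are ideas of
Viehweg and Zuo. Curvature terms of consecutive iterates are played against each
other in \cite{Sch,TY,BPW,Deng}, in the construction of Finsler metrics.

(2) By the $L^{2/m}$ extension argument of Berndtsson and P\u aun \cite{BP}, any
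form on the central fiber extends with $\int_\Delta N(s)=O(R^2)$. This bound
takes the place of the big line bundle. Letting $R\to\infty$ and descending on
$p$ gives $\theta e=0$. Hence $N(s)$ is always subharmonic, and Liouville's
theorem yields the isometries; see \S\ref{sub:ext} and \S\ref{sub:iso}.

(3) The function $N$ determines the image of the $m$-canonical map. This is a
known Royden-type theorem, and we include its short proof in
\S\ref{sub:Royden}.

Apart from textbook material, the proofs of
Theorems~\ref{thm:Brody}--\ref{thm:iso} use resolution of singularities,
invariance of plurigenera, Griffiths' curvature formula and the
Ohsawa--Takegoshi theorem. They end in \S\ref{sub:general}, and do not depend on
\S\ref{sub:good} or the Appendix.

\section{Hodge-theoretic estimates}\label{sect:Hodge}

\subsection{Hodge bundles}\label{sub:Hodge}
Let $g\colon Y\to T$ be a smooth projective morphism of relative dimension $n$
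over an open set $T\subseteq\CC$ with coordinate $t$. Let $\eta$ be a closed
$(1,1)$-form on $Y$ that is K\"ahler on the fibers. The Hodge bundle is
\[
H=\bigoplus_k R^kg_*\Omega^{n-k}_{Y/T}.
\]
Its Higgs field in the direction $\partial_t$ is a holomorphic endomorphism
$\theta$ of $H$. On the fiber over $t$ it is given by the connecting
homomorphisms of the sequences
\begin{equation}\label{eq:seq}
0\longrightarrow\Omega^{j-1}_{Y_t}\xrightarrow{\,dt\wedge\,}
\Omega^j_Y|_{Y_t}\longrightarrow\Omega^j_{Y_t}\longrightarrow0,
\end{equation}
see \cite[\S10.2]{Voi}; sign conventions will play no role.

The norm of a class in $H_t$ is the $L^2$ norm of its harmonic representative
with respect to $\eta|_{Y_t}$, which is the smallest $L^2$ norm of a Dolbeault
representative. The Lefschetz decomposition is flat and orthogonal, and on each
summand this norm is a constant multiple of the Hodge norm of the polarization.
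Griffiths' curvature formula \cite[Thm.~5.2]{Gri} therefore gives, for every
local holomorphic section $e$ of $H$,
\begin{equation}\label{eq:Griffiths}
\ddt|e|^2=|D_te|^2+|\theta^*e|^2-|\theta e|^2
\ \ge\ |\theta^*e|^2-|\theta e|^2.
\end{equation}
Here $D$ is the Chern connection and $\theta^*$ is the adjoint of $\theta$.

\subsection{A Cauchy estimate for the Higgs field}
Integrals over subsets of $\CC$ are taken with respect to Lebesgue measure. The
point of the next lemma is that its constant depends neither on the family nor
on the set $\Sigma$.

\begin{lemma}\label{lem:Cauchy}
Let $\Delta$ be a disk with center $t_0$ and radius $R$, and let
$\Sigma\subset\Delta$ be a closed discrete subset with $t_0\notin\Sigma$. In the
setting of \S\ref{sub:Hodge} with $T=\Delta\smallsetminus\Sigma$, let $e$ be a
holomorphic section of $H$ such that every $|\theta^ke|$, $k\ge0$, is bounded
near each point of $\Sigma$. If $p\ge1$ and $\theta^{p+1}e=0$, then
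\[
|\theta^pe(t_0)|^2\le\frac{C_p}{R^{2p+2}}\int_\Delta|e|^2,
\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
The inequality is invariant under affine changes of $t$, so we may take $t_0=0$
and $R=2$. Put $u_k=|\theta^ke|^2$ and $w_k=|\theta^*\theta^ke|^2$. For $k\ge1$
we have on $T$
\begin{equation}\label{eq:two}
u_k\le(u_{k-1}w_k)^{1/2}
\qquad\text{and}\qquad
w_k\le\ddt u_k+u_{k+1}.
\end{equation}
The first holds because $u_k=\langle\theta^{k-1}e,\theta^*\theta^ke\rangle$, and
the second is \eqref{eq:Griffiths}.

Near a point of $\Sigma$, the function $u_k+A|t|^2$ is bounded, and it is
subharmonic off $\Sigma$ once $A$ is an upper bound for $u_{k+1}$. It thus
extends to a subharmonic function, whose Laplacian is a positive measure.
Consequently the second inequality in \eqref{eq:two} holds on all of $\Delta$ as
an inequality of measures. Since $u_{p+1}=0$, we also see that $u_p$ extends to
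a subharmonic function on $\Delta$.

Let $\chi=\max(1-|t|^2,0)$ and $I_k=\int_{|t|<1}\chi^{2k}u_k<\infty$. For
$1\le k\le p$, the function $\chi^{2k+2}$ is of class $C^2$ with compact support
in $\Delta$, and $\ddt\chi^{2k+2}\le c\,\chi^{2k}$ with $c=(2p+2)^2$. By
\eqref{eq:two}, the Cauchy--Schwarz inequality and integration by parts,
\[
I_k^2\le I_{k-1}\int\chi^{2k+2}w_k\le I_{k-1}\,(c\,I_k+I_{k+1}).
\]
As $I_{p+1}=0$, descending induction gives $I_k\le(p+1-k)\,c\,I_{k-1}$. The
sub-mean value inequality for $u_p$ now yields
\[
\frac{\pi}{2p+1}\,u_p(0)\le I_p\le p!\,c^p\,I_0\le p!\,c^p\int_\Delta|e|^2.
\qedhere
\]
\end{proof}

\subsection{Set-up}\label{sub:setup}
Let $f\colon U\to V$ be a smooth family of relative dimension $n$, and let
$\gamma\colon\CC\to V$ be a holomorphic map with Zariski dense image. Denote by
$X=U\times_V\CC\to\CC$ the induced family, so that $X_t=U_{\gamma(t)}$.

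Fix $m\ge2$. The dimension of $E_v=H^0(U_v,\omega^m_{U_v})$ does not depend on
$v$, by Siu's theorem \cite{Siu}. (For minimal fibers of general type,
Kawamata--Viehweg vanishing suffices.) By Grauert's theorem the $E_v$ form a
vector bundle on $V$, compatibly with base change. We write $E$ for its total
space, and assume that its rank is positive.

The function $N$ is continuous on $E$, positive off the zero section, and
satisfies $N(zb)=|z|^{2/m}N(b)$ for $z\in\CC$. Hence $N^{m/2}$ is, locally over
$V$, comparable to a hermitian norm. Since $2/m\le1$, we also have
$N(b+b')\le N(b)+N(b')$.

A \emph{lift} over an open set $T\subseteq\CC$ is a holomorphic map
$s\colon T\to E$ with $s(t)\in E_{\gamma(t)}$. Equivalently, it is a section of
$\omega^m_{X/\CC}$ over the preimage $X_T$ of $T$. As $\CC$ is Stein, every
$b\in E_{\gamma(t_0)}$ is the value at $t_0$ of a lift over $\CC$.

\subsection{Cyclic covers}\label{sub:covers}
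We extract an $m$-th root of all the forms in $E$ at once. Let $Z$ be a
projective resolution of singularities of
\[
\big\{(b,x,\sigma)\ :\ b\in E_v,\ x\in U_v,\ \sigma\in\omega_{U_v}|_x
\text{ for some } v\in V,\ \ \sigma^m=b(x)\big\},
\]
a cover of degree $m$ of $E\times_VU$ that is \'etale where $b(x)\ne0$. Then $Z$
is a quasi-projective manifold, equipped with a projective morphism
$g\colon Z\to E$, a morphism $\rho\colon Z\to U$, and a section $\sigma$ of
$\rho^*\omega_{U/V}$. We fix a K\"ahler form $\eta$ on $Z$.

By generic smoothness there is a dense Zariski open set $E^\circ\subseteq E$
over which $g$ is smooth of relative dimension $n$, and such that
$\rho\colon Z_b\to U_v$ is generically finite of degree $m$ for all
$b\in E^\circ\cap E_v$. The fibers $Z_b$ need not be connected. The image of
$E^\circ$ in $V$ is open and $\gamma$ is Zariski dense, so $E^\circ$ meets
$E_{\gamma(t)}$ for all $t$ outside a discrete set.

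\begin{proposition}\label{prop:classes}
There are classes $e_k(t,b)\in H^k(Z_b,\Omega^{n-k}_{Z_b})$, defined for
$k\ge0$, $t\in\CC$ and $b\in E^\circ\cap E_{\gamma(t)}$, with the following
properties.
\begin{enumerate}
\item $|e_0(t,b)|^2=c_0N(b)$, where $c_0>0$ depends only on $m$ and $n$.
\item If $s\colon T\to E^\circ$ is a lift, then $e(t)=e_0(t,s(t))$ is a
holomorphic section of the Hodge bundle of $Y=Z\times_ET\to T$, and
$\theta^ke(t)=e_k(t,s(t))$ for all $k$.
\item $|e_k(t,b)|$ is bounded as long as $(t,b)$ stays in a compact subset of
$\CC\times E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Tensor the sequences \eqref{eq:seq} for the family $X\to\CC$ by
$\omega_{X_t}^{-1}$, and let $\delta$ denote the resulting connecting
homomorphisms. Starting from
$1\in H^0(X_t,\Omega^n_{X_t}\otimes\omega^{-1}_{X_t})$, define
\[
a_k(t)=\delta^k(1)\in H^k(X_t,\Omega^{n-k}_{X_t}\otimes\omega_{X_t}^{-1}),
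\qquad
e_k(t,b)=\sigma\cdot\rho^*a_k(t).
\]
Here $\rho^*$ pulls back differential forms along $Z_b\to X_t$, and $\sigma$
cancels the twist by $\rho^*\omega_{X_t}^{-1}$.

The class $e_0(t,b)$ is a holomorphic $n$-form whose $m$-th power is the
pullback of $b$. This gives (1).

In (2), the form $e(t)$ is the restriction to $Y_t$ of a holomorphic relative
$n$-form on $Y$. The morphism $\rho$ induces a map $Y\to X_T$ over $T$, so the
operation $\sigma\cdot\rho^*$ commutes with $dt\wedge$ and with restriction to
fibers. It therefore maps the twisted sequences \eqref{eq:seq} on $X_t$ to the
sequences \eqref{eq:seq} on $Y_t$. Naturality of connecting homomorphisms gives
$\theta(\sigma\cdot\rho^*a)=\sigma\cdot\rho^*(\delta a)$, and (2) follows.

For (3), choose $C^\infty$ splittings of the surjections
$\Omega^j_X\to\Omega^j_{X/\CC}$ on $X$. One computes $\delta$ by lifting a form
with these splittings and applying $\bar\partial$ along the fiber. Hence
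$a_k(t)$ has a Dolbeault representative $\alpha_k(t)$ that depends smoothly on
$t\in\CC$. Embed $U$ in $V\times\PP^M$, and give the fibers $U_v$ and their
canonical bundles the metrics induced by the Fubini--Study metric.

Now let $(t,b)$ stay in a compact set. Then $\alpha_k(t)$ is uniformly bounded.
Since $g$ is proper, the fibers $Z_b$ stay in a compact subset of $Z$, on which
$\sigma$ and the differential of $Z\to\PP^M$ are bounded. So the representative
$\sigma\cdot\rho^*\alpha_k(t)$ of $e_k(t,b)$ has uniformly bounded pointwise
norm with respect to $\eta|_{Z_b}$. The volume $\int_{Z_b}\eta^n$ is constant on
the connected set $E^\circ$. Thus this representative has bounded $L^2$ norm,
which proves (3).
\end{proof}

\section{Hyperbolicity of base spaces}

\subsection{Extension of pluricanonical forms}\label{sub:ext}
We keep the set-up of \S\ref{sub:setup}. We use the Ohsawa--Takegoshi theorem in
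the following standard form, which is \cite[Thm.~14.1]{HPS} after rescaling the
disk.

\begin{theorem}\label{thm:OT}
There is an absolute constant $C_0$ with the following property. Let
$X_\Delta\to\Delta$ be a smooth projective morphism onto a disk with center
$t_0$ and radius $R$. Let $L$ be a line bundle on $X_\Delta$ with a singular
hermitian metric of semipositive curvature, not identically $+\infty$ on
$X_{t_0}$. Then every square integrable holomorphic section $b$ of
$\omega_{X_{t_0}}\otimes L$ extends to a holomorphic section $s$ of
$\omega_{X_\Delta/\Delta}\otimes L$ with
\[
\int_\Delta\int_{X_t}|s|^2\le C_0R^2\int_{X_{t_0}}|b|^2 .
\]
\end{theorem}

The next lemma is proved by the argument of \cite[Thm.~0.3]{BP}.

\begin{lemma}\label{lem:ext}
Let $\Delta$ be a disk with center $t_0$ and radius $R$, and let
$b\in E_{\gamma(t_0)}$. There is a lift $s$ over $\Delta$ with $s(t_0)=b$ and
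$\int_\Delta N(s)\le 2C_0R^2N(b)$.
\end{lemma}

\begin{proof}
We may assume $b\ne0$. Put $K=C_0R^2N(b)$ and $J(s)=\int_\Delta N(s)$. Let $J_0$
be the infimum of $J$ over the lifts over $\Delta$ with $s(t_0)=b$. It is
finite, because some such lift is defined on all of $\CC$.

Given one of these lifts $s$, apply Theorem~\ref{thm:OT} to
$L=\omega^{m-1}_{X_\Delta/\Delta}$ with the metric $|s|^{-2(m-1)/m}$, for which
$b$ has squared norm $N(b)$. We obtain a lift $s'$ with $s'(t_0)=b$, and
H\"older's inequality gives
\[
J(s')\le\Big(\int_\Delta\int_{X_t}\frac{|s'|^2}{|s|^{2(m-1)/m}}\Big)^{1/m}
J(s)^{1-1/m}\le K^{1/m}J(s)^{1-1/m}.
\]
Hence $J_0\le K^{1/m}J_0^{1-1/m}$, so $J_0\le K<2K$.
\end{proof}

\subsection{An application of Liouville's theorem}\label{sub:iso}
We now compare the powers of $R$ in Lemmas~\ref{lem:Cauchy} and~\ref{lem:ext}.

\begin{proposition}\label{prop:sh}
In the set-up of \S\ref{sub:setup}, the function $t\mapsto N(s(t))$ is
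subharmonic for every lift $s$.
\end{proposition}

\begin{proof}
We first show that all the classes $e_1(t,b)$ vanish. The classes $e_k$ vanish
for $k>n$. By descending induction, it suffices to show for $p\ge1$ that
$e_{p+1}\equiv0$ implies $e_p\equiv0$.

Fix $t_0$ and $b\in E^\circ\cap E_{\gamma(t_0)}$. For $R>0$ let $s$ be the lift
given by Lemma~\ref{lem:ext}. The set $\Sigma=s^{-1}(E\smallsetminus E^\circ)$
is an analytic subset of the disk that does not contain $t_0$, so it is
discrete. By Proposition~\ref{prop:classes}, Lemma~\ref{lem:Cauchy} applies to
$e(t)=e_0(t,s(t))$, and gives
\[
|e_p(t_0,b)|^2\le\frac{C_p\,c_0}{R^{2p+2}}\int_\Delta N(s)
\le\frac{2\,C_p\,c_0\,C_0\,N(b)}{R^{2p}}.
\]
The left side does not depend on $s$ or $R$. Letting $R\to\infty$, we get
$e_p(t_0,b)=0$.

Now let $s$ be any lift over a disk $T$. If $s(T)$ meets $E^\circ$, then
\eqref{eq:Griffiths} and $e_1\equiv0$ show that $N(s)$ is subharmonic outside a
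discrete set. Being continuous, it is subharmonic on $T$. In general, choose
$t_1\in T$ and a lift $s'$ with $s'(t_1)\in E^\circ$. For all but finitely many
$\varepsilon\in\CC$, the lift $s_\varepsilon=(1-\varepsilon)s+\varepsilon s'$
has $s_\varepsilon(t_1)\in E^\circ$. As $\varepsilon\to0$, the subharmonic
functions $N(s_\varepsilon)$ converge locally uniformly to $N(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}(1)]
Replace $V$ by the Zariski closure of $\gamma(\CC)$, which is irreducible. If
the $m$-th plurigenus is zero there is nothing to prove, so we are in the set-up
of \S\ref{sub:setup}.

Let $\mathcal B$ be the set of lifts $s$ over $\CC$ for which $N(s)$ is bounded.
It is a vector space, since $N$ is homogeneous and subadditive. A bounded
subharmonic function on $\CC$ is constant, so $N(s(t))$ is independent of $t$
for $s\in\mathcal B$. In particular the evaluation maps
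$\mathcal B\to E_{\gamma(t)}$ are injective. If they are also surjective, they
provide the required isometries.

Let $b\in E_{\gamma(t_0)}$, and let $s_R$ be the lift given by
Lemma~\ref{lem:ext} on the disk of radius $R$. By Proposition~\ref{prop:sh} and
the sub-mean value inequality on disks of radius $R/2$,
\[
N(s_R(t))\le\frac{8C_0}{\pi}\,N(b)\qquad\text{for }|t-t_0|<R/2.
\]
By Montel's theorem, the $s_R$ converge locally uniformly along some sequence
$R\to\infty$. The limit lies in $\mathcal B$ and has value $b$ at $t_0$.
\end{proof}

\subsection{Isometries and pluricanonical images}\label{sub:Royden}
Results like the next one go back to Royden \cite{Roy} for curves, and to Chi
and Yau \cite{CY} in higher dimension. The approach through Rudin's
equimeasurability theorem \cite{Rud} is due to Markovic \cite{Mar}; it has been
used in higher dimension by Antonakoudis and in \cite{DWZZ}. We prove the case
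of Rudin's theorem that we need by the Fourier identity familiar from the theory
of energy distances \cite{SR}.

\begin{lemma}\label{lem:Royden}
Let $F$ and $F'$ be projective manifolds and $m\ge2$. If $H^0(F,\omega_F^m)$ and
$H^0(F',\omega_{F'}^m)$ are non-zero and isometric, then the $m$-canonical
images of $F$ and $F'$ are projectively equivalent.
\end{lemma}

\begin{proof}
Put $q=2/m$. Let $s_0,\dots,s_r$ be a basis of $H^0(F,\omega_F^m)$, and let
$\mu$ be the push-forward of the measure $|s_0|^q$ under
\[
(s_1/s_0,\dots,s_r/s_0)\colon F\smallsetminus\{s_0=0\}\longrightarrow\CC^r.
\]
The Zariski closure in $\PP^r$ of the support of $\mu$ is the $m$-canonical
image of $F$. Define $\mu'$ in the same way, using the basis on $F'$ that
corresponds under the isometry. It suffices to show that $\mu=\mu'$.

Let $\ell=\sum\ell_iz_i$ be a linear form on $\CC^r$. We have
$\mu(\CC^r)=N(s_0)$ and $\int|\ell-w|^q\,d\mu=N(\sum\ell_is_i-ws_0)$ for
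$w\in\CC$, and likewise for $\mu'$. So the real measure $\nu=\ell_*(\mu-\mu')$
on $\CC$ satisfies
\[
\nu(\CC)=0,\qquad\int|z|^q\,d|\nu|(z)<\infty,\qquad
\int|z-w|^q\,d\nu(z)=0\quad\text{for all }w.
\]
Since $0<q<2$, there is a constant $c_q>0$ such that
\[
|z|^q=c_q\int_\CC\frac{1-\cos\Re(z\zeta)}{|\zeta|^{2+q}}\,d\lambda(\zeta);
\]
indeed the integral converges, and one substitutes $\zeta/z$ for $\zeta$. Put
$\widehat\nu(\zeta)=\int e^{i\Re(z\zeta)}d\nu(z)$. Fubini's theorem gives
\[
0=\iint|z-w|^q\,d\nu(z)\,d\nu(w)
=-c_q\int_\CC\frac{|\widehat\nu(\zeta)|^2}{|\zeta|^{2+q}}\,d\lambda(\zeta).
\]
Hence the continuous function $\widehat\nu$ vanishes. At $\zeta=1$ this says
that $\int e^{i\Re\ell}\,d(\mu-\mu')=0$. As $\ell$ is arbitrary, $\mu$ and
$\mu'$ have the same Fourier transform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}(2)]
Given two of the fibers, choose $m\ge2$ for which both $m$-canonical maps are
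birational onto their images. Then apply Theorem~\ref{thm:iso}(1) and
Lemma~\ref{lem:Royden}.
\end{proof}

\subsection{Base spaces of families of varieties of general type}
\label{sub:general}
It remains to observe that, under our hypotheses, few fibers are birational to a
given one. Both arguments below are standard; for the first, compare
\cite[\S2]{Kol}.

\begin{proof}[Proof of Theorem~\ref{thm:Exc}]
Choose $m$ such that the $m$-canonical map of the generic fiber is birational
onto its image. Over a dense Zariski open set $V_1\subseteq V$ the same holds
for every fiber, and the $m$-canonical images are the fibers of a closed
subvariety of $V_1\times\PP^r$. For $v,w\in V_1$, the manifolds $U_v$ and $U_w$
are birational exactly when these images are projectively equivalent. By
Chevalley's theorem, such pairs $(v,w)$ form a constructible set
$\Gamma\subseteq V_1\times V_1$.

For very general $v$ the fiber $\Gamma_v$ is countable, by maximal variation,
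and hence finite. The set of $v$ with $\Gamma_v$ finite is constructible, so it
contains a dense Zariski open set $V_0$. Suppose that $\gamma\colon\CC\to V$ is
holomorphic and $\gamma(t_0)\in V_0$. By Theorem~\ref{thm:iso}(2), $\gamma$ maps
a neighborhood of $t_0$ into the finite set $\Gamma_{\gamma(t_0)}$, so it is
constant. Thus $\Exc(V)\subseteq V\smallsetminus V_0$.
\end{proof}

\begin{lemma}\label{lem:countable}
The points of $P_h$ whose underlying manifolds lie in a given birational class
form a countable set.
\end{lemma}

\begin{proof}
Fix one such manifold $F$. For each polarized manifold $(F',A')$ in question,
choose a birational map $F\dashrightarrow F'$. Both canonical bundles are nef,
so this map is an isomorphism in codimension one \cite[\S3.8]{KM}. It therefore
identifies divisors, as well as their linear and algebraic equivalence, and $A'$
defines an element of the countable group $\mathrm{NS}(F)$.

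Suppose that $(F'',A'')$ defines the same element. The transform of $A''$ on
$F'$ is then algebraically equivalent to $A'$, hence ample, and it has the same
section ring as $A''$. So $F'\dashrightarrow F''$ is an isomorphism, under which
$A'$ and $A''$ are numerically equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Brody}]
Let $\gamma\colon\CC\to V$ be holomorphic. By Theorem~\ref{thm:iso}(2) and
Lemma~\ref{lem:countable}, the image of $\gamma(\CC)$ in $P_h$ is countable.
Since $V\to P_h$ is quasi-finite, $\gamma(\CC)$ is countable, and so $\gamma$ is
constant.
\end{proof}

\subsection{Base spaces of families with a good minimal model}\label{sub:good}
Here we apply Proposition~\ref{prop:sh} to bounded algebraic sections, which are
constructed in the Appendix. This is a variant of the maximum principle argument
in \cite{Deng}.

\begin{proof}[Proof of Theorem~\ref{thm:good}]
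Suppose that $\gamma\colon\CC\to V$ has Zariski dense image. Choose a
non-constant rational function $\varphi$ on $V$, and let $m$,
$\tau\colon V'\to V_1$ and $s$ be as in Proposition~\ref{prop:bounded}. On
$\gamma^{-1}(V_1)$, whose complement in $\CC$ is discrete, define
\[
G(t)=\sum_{\tau(y)=\gamma(t)}N(s(y))>0.
\]
The local branches of $s$ and of $\varphi s$ along $\gamma$ are lifts. By
Proposition~\ref{prop:sh}, the bounded functions $G$ and
$|\varphi\circ\gamma|^{2/m}G$ are subharmonic. They therefore extend
subharmonically to $\CC$, and are constant. Hence $\varphi\circ\gamma$ is
constant, contradicting the density of $\gamma(\CC)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:good}]
Restrict the family to the Zariski closure of a non-constant entire curve. By
Lemma~\ref{lem:countable} the restriction has maximal variation, and its
geometric generic fiber has semiample canonical bundle. This contradicts
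Theorem~\ref{thm:good}.
\end{proof}

\section{Appendix: Construction of bounded sections}

This appendix is used only in \S\ref{sub:good}. It combines known results; for
the logarithmic estimate in the proof, compare Takayama \cite{Tak}. As before,
$E$ denotes the bundle with fibers $H^0(U_v,\omega^m_{U_v})$.

\begin{proposition}\label{prop:bounded}
Let $f\colon U\to V$ be as in Theorem~\ref{thm:good}, and let $\varphi$ be a
non-zero rational function on $V$. There exist an integer $m\ge2$, a dense
Zariski open set $V_1\subseteq V$ on which $\varphi$ is regular, a finite
\'etale cover $\tau\colon V'\to V_1$, and a nowhere vanishing section $s$ of
$\tau^*E$, such that $N(s)$ and $N(\varphi s)$ are bounded on $V'$.
\end{proposition}

\begin{proof}
By \cite[Thm.~0.3 and \S6]{AK}, after a generically finite base change $f$ is
birational to a weakly semistable morphism $\psi\colon W\to B$ of projective
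varieties. Thus $B$ is smooth, $\psi$ is flat with reduced fibers, and $\psi$ is
toroidal with respect to a normal crossing divisor $D\subset B$ and its
preimage. Moreover $W$ has rational Gorenstein singularities, so the sheaves
$\psi_*\omega^k_{W/B}$ do not change when $W$ is resolved. They are reflexive,
since $\psi$ is flat and $W$ is normal.

For a fiber space of maximal variation whose geometric generic fiber has a good
minimal model, $\psi_*\omega^k_{W/B}$ is non-zero and big for some $k$, by
\cite[Thm.~1.1]{Kaw} and \cite[Thm.~3.5]{Vie83}. That is, for every divisor $A$
on $B$, some reflexive symmetric power of this sheaf, twisted by
$\mathscr O_B(-A)$, is generically generated by global sections. Take $A=D+P$,
where $P$ is the polar divisor of $\varphi$ on $B$. Multiplication of sections
gives, for some $m\ge2$, a non-zero section $s$ of
$\omega^m_{W/B}(-\psi^*A)$. Both $s$ and $\varphi s$ are then sections of
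$\omega^m_{W/B}(-\psi^*D)$.

We claim that for any section of this last bundle, the function $N$ is bounded
on $B\smallsetminus D$. By compactness it suffices to bound the contribution of
a small neighborhood of a point of $W$. There $\psi$ is analytically isomorphic
to a toric morphism from the affine toric variety of a cone $Q$ to
$\CC^l\times(\CC^*)^{d-l}$, with $D=\{y_1\cdots y_l=0\}$ and $|y_j|<1$ for
$j\le l$. As $\psi^*D$ is the reduced toric boundary, $\omega_{W/B}$ is
generated by the quotient of the invariant volume forms of the two tori. This
generator induces Haar measure on the fibers over $B\smallsetminus D$, which are
cosets of an $n$-dimensional algebraic subgroup of the torus.

The map $-\log|\cdot|$ sends the torus points of our neighborhood into a
translate of $Q$. No boundary component dominates $B$, so the linear map that
defines the toric morphism is non-zero on $Q\smallsetminus\{0\}$. Therefore, on
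the fiber over $y$, the logarithms of the absolute values of the torus
coordinates are $O(1+\xi)$, where $\xi=-\log|y_1\cdots y_l|$. This part of the
fiber has Haar measure $O((1+\xi)^n)$. Its contribution to $N$ is thus
$O\big(e^{-2\xi/m}(1+\xi)^n\big)$, which proves the claim.

Finally, choose $V_1$ so small that $\varphi$ is regular on it, that its
preimage $V'\subseteq B\smallsetminus D$ is finite \'etale over it, and that
over $V'$ the section $s$ is non-zero on each fiber and the fibers of $\psi$ are
birationally identified with those of $f$. Pluricanonical forms and $N$ are
birational invariants, so $s$ is a section of $\tau^*E$ with the required
properties.
\end{proof}

\begin{thebibliography}{DWZZ19}

\bibitem[AK00]{AK} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in
characteristic 0}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[BP08]{BP} B.~Berndtsson and M.~P\u aun, \emph{A Bergman kernel proof of
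the Kawamata subadjunction theorem}, arXiv:0804.3884.

\bibitem[BPW17]{BPW} B.~Berndtsson, M.~P\u aun and X.~Wang, \emph{Algebraic
fiber spaces and curvature of higher direct images}, arXiv:1704.02279.

\bibitem[CY08]{CY} C.-Y.~Chi and S.-T.~Yau, \emph{A geometric approach to
problems in birational geometry}, Proc. Natl. Acad. Sci. USA \textbf{105}
(2008), 18696--18701.

\bibitem[Den18]{Deng} Y.~Deng, \emph{On the hyperbolicity of base spaces for
maximally variational families of smooth projective varieties}, with an appendix
by D.~Abramovich, arXiv:1806.01666.

\bibitem[DLSZ19]{DLSZ} Y.~Deng, S.~Lu, R.~Sun and K.~Zuo, \emph{Picard theorems
for moduli spaces of polarized varieties}, arXiv:1911.02973.

\bibitem[DWZZ19]{DWZZ} F.~Deng, Z.~Wang, L.~Zhang and X.~Zhou, \emph{Linear
invariants of complex manifolds and their plurisubharmonic variations},
arXiv:1901.08920.

\bibitem[Gri70]{Gri} P.~Griffiths, \emph{Periods of integrals on algebraic
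manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem[HPS18]{HPS} C.~Hacon, M.~Popa and C.~Schnell, \emph{Algebraic fiber
spaces over abelian varieties: around a recent theorem by Cao and P\u aun},
Contemp. Math. \textbf{712} (2018), 143--195; arXiv:1611.08768.

\bibitem[Kaw85]{Kaw} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension
of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

\bibitem[Kol87]{Kol} J.~Koll\'ar, \emph{Subadditivity of the Kodaira dimension:
fibers of general type}, Adv. Stud. Pure Math. \textbf{10} (1987), 361--398.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Mar03]{Mar} V.~Markovic, \emph{Biholomorphic maps between Teichm\"uller
spaces}, Duke Math. J. \textbf{120} (2003), 405--431.

\bibitem[PTW18]{PTW} M.~Popa, B.~Taji and L.~Wu, \emph{Brody hyperbolicity of
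base spaces of certain families of varieties}, arXiv:1801.05898.

\bibitem[Roy71]{Roy} H.~Royden, \emph{Automorphisms and isometries of
Teichm\"uller space}, Ann. of Math. Stud. \textbf{66} (1971), 369--383.

\bibitem[Rud76]{Rud} W.~Rudin, \emph{$L^p$-isometries and equimeasurability},
Indiana Univ. Math. J. \textbf{25} (1976), 215--228.

\bibitem[Sch12]{Sch} G.~Schumacher, \emph{Positivity of relative canonical
bundles and applications}, Invent. Math. \textbf{190} (2012), 1--56.

\bibitem[Siu02]{Siu} Y.-T.~Siu, \emph{Extension of twisted pluricanonical
sections with plurisubharmonic weight and invariance of semipositively twisted
plurigenera for manifolds not necessarily of general type}, Complex geometry
(G\"ottingen, 2000), Springer, 2002, 223--277.

\bibitem[SR13]{SR} G.~Sz\'ekely and M.~Rizzo, \emph{Energy statistics: a class
of statistics based on distances}, J. Statist. Plann. Inference \textbf{143}
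(2013), 1249--1272.

\bibitem[Tak16]{Tak} S.~Takayama, \emph{Singularities of Narasimhan--Simha type
metrics on direct images of relative pluricanonical bundles}, Ann. Inst. Fourier
\textbf{66} (2016), 753--783.

\bibitem[TY15]{TY} W.-K.~To and S.-K.~Yeung, \emph{Finsler metrics and Kobayashi
hyperbolicity of the moduli spaces of canonically polarized manifolds}, Ann. of
Math. \textbf{181} (2015), 547--586.

\bibitem[Vie83]{Vie83} E.~Viehweg, \emph{Weak positivity and the additivity of
the Kodaira dimension, II: the local Torelli map}, Progr. Math. \textbf{39},
Birkh\"auser, 1983, 567--589.

\bibitem[Vie95]{Vie95} E.~Viehweg, \emph{Quasi-projective moduli for polarized
manifolds}, Springer, 1995.

\bibitem[VZ03]{VZ} E.~Viehweg and K.~Zuo, \emph{On the Brody hyperbolicity of
moduli spaces for canonically polarized manifolds}, Duke Math. J. \textbf{118}
(2003), 103--150.

\bibitem[Voi02]{Voi} C.~Voisin, \emph{Hodge theory and complex algebraic
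geometry, I}, Cambridge Univ. Press, 2002.

\end{thebibliography}

\end{document}
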